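# A short proof that Fodor's lemma can fail everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagila showed that in ZF Fodor's lemma can fail at every uncountable regular cardinal, with cofinalities preserved and the completeness of each club filter prescribed. We give a short proof. The model consists of the hereditarily definable sets, with suitable parameters, in an ordinary Easton extension. One lemma gives all the failures of Fodor's lemma, and a second gives all the positive instances.

## 1. Introduction

Let $\kappa$ be regular and uncountable. The *$(\kappa,\nu)$-Fodor property* says that every regressive function on a stationary subset of $\kappa$ with at most $\nu$ values is constant on a stationary set. Fodor's lemma at $\kappa$ is the case $\nu=\kappa$. A filter is *$\nu$-complete* if it is closed under intersections of sequences of length less than $\nu$.

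**Theorem** (Karagila [8, §5]). *Let $V\models\mathsf{ZFC}+\mathsf{GCH}$. In $V$, let $D$ be a nonempty class of uncountable regular cardinals, and let $F$ assign to each $\kappa\in D$ an infinite regular cardinal $F(\kappa)\le\kappa$. Put $\mu=\min\operatorname{ran}F$. There is a model $M\supseteq V$ of $\mathsf{ZF}$, with the same ordinals and cofinalities as $V$, in which:*

1. *for $\kappa\in D$, the $(\kappa,F(\kappa))$-Fodor property fails;*
2. *for $\kappa\in D$, the club filter on $\kappa$ is $F(\kappa)$-complete, so the $(\kappa,\nu)$-Fodor property holds for all $\nu<F(\kappa)$;*
3. *Fodor's lemma holds at every uncountable regular $\lambda\notin D$;*
4. *$\mathsf{DC}_{<\mu}$ holds.*

Take $V=L$ and let $D$ consist of all uncountable regular cardinals. With $F\equiv\omega$, Fodor's lemma fails everywhere and no club filter is $\sigma$-complete, although all successor cardinals are regular. With $F(\kappa)=\kappa$, the club filter on each $\kappa$ is $\kappa$-complete but not normal. Both situations are therefore equiconsistent with ZF.

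### Previous work

Bilinsky and Gitik [1] obtained a failure at a formerly measurable cardinal. Karagila [8] treats a single cardinal by a two-step iteration, which adds stationary sets and then shoots clubs through them. His proof uses Grigorieff's homogeneity criterion, a group induced by names for automorphisms, an approximation lemma for sets of ordinals, and closed dense subsets of subiterations. He then modifies the construction and outlines two ways to make it global: Easton products of symmetric systems, following [9], and symmetric iterations, using the preservation theorem of [10].

Gitman, Hamkins and Karagila [6] adapt the single-cardinal construction to Kelley–Morse set theory, and Duncan [2] reviews and applies it. I know of no other proof of the global theorem.

### What is new

The new contribution is the proof. It uses no iteration, quotient forcing, symmetric system or approximation lemma. Beyond elementary set theory, it needs only the textbook facts on Easton products and hereditary definability. There are two arguments.

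* **Erasing** (Lemma 2). Delete part of one generic club from an $\omega$-sequence of conditions. This proves (1), uniformly in $\kappa$ and $F$. The result in the title needs only this and the definition of the model.
* **Intersecting** (Lemma 3). Intersect the values of a name for a club over modifications of the generic in finitely many coordinates. This proves (2) and (3).

The second argument treats all regular cardinals alike. This includes cardinals such as $\lambda=\aleph_{\omega+1}$, where the Easton product below $\lambda$ need not be $\lambda$-c.c., so that the chain-condition argument of [8, Theorem 4.5] is unavailable.

The guiding idea is Karagila's: the model sees a sequence of nonstationary sets, but only boundedly many of the witnessing clubs at a time. It is folklore that adding a set together with a club avoiding it is closed forcing; compare [8, Lemma 4.3]. Local isomorphisms of club-shooting forcings appear in [6]. Small modifications of a generic go back to Feferman [4]. Presenting a choiceless model by hereditary definability is classical; see [5] for an example.

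## 2. The model

As usual, we speak as if $V$ were countable and transitive.

### The forcing

A *$\kappa$-word* is a function $w\colon\gamma\to\{0,1,2\}$ in $V$, with $\gamma<\kappa$, such that $w^{-1}\{2\}$ is closed in $\gamma$. The following facts are immediate.

* The union of a chain in $V$ of fewer than $\kappa$ many $\kappa$-words is a $\kappa$-word.
* A word can always be lengthened by appending 2s.
* An initial segment of *successor* length can be replaced by any word of that length, and the result is a word.

By GCH there are $\kappa$ many $\kappa$-words. Under end-extension they are just Cohen forcing: omitting the 2s required by closure identifies a dense set of words with $3^{<\kappa}$.

Let $I=\{(\kappa,i):\kappa\in D,\ i<F(\kappa)\}$. Call $(\kappa,i)$ a *column of level $\kappa$*. Write $I_\lambda$ and $I_{\le\lambda}$ for the sets of columns of level $\lambda$ and of level at most $\lambda$.

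Let $\mathbb P$ be the Easton product with one word in each column. A condition is a set function $p$ assigning a $\kappa$-word to each $(\kappa,i)\in\operatorname{dom}p\subseteq I$, such that
$$|\operatorname{dom}p\cap I_{\le\lambda}|<\lambda\quad\text{for every regular }\lambda .$$
Omitted columns count as empty words, and the order is columnwise end-extension.

We identify a generic filter $G$ with its sequence of generic functions $\langle g_t:t\in I\rangle$. Thus $p\in G$ if and only if $p(t)\subseteq g_t$ for all $t$. For $t$ of level $\kappa$, put
$$A_t=g_t^{-1}\{1\},\qquad C_t=g_t^{-1}\{2\}.$$
Then $C_t$ is a club in $\kappa$ disjoint from $A_t$.

For regular $\lambda$, the factor $\mathbb P_{\le\lambda}$ on the columns $I_{\le\lambda}$ has size at most $\lambda$, and the remaining factor is closed under descending sequences of length at most $\lambda$. So the standard facts on Easton products apply ([3], [7, Chapter 15]):

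**(E1)** The forcing theorem holds. The model $V[G]$ satisfies ZFC, also with predicates for $V$ and $G$, and has the same cofinalities as $V$.

**(E2)** For each infinite cardinal $\nu$, every function $\nu\to V$ in $V[G]$ belongs to $V[G{\restriction}I_{\le\nu}]$.

Fact (E2) is usually stated for regular $\nu$. For singular $\nu$, cut the function into $\operatorname{cf}\nu$ shorter pieces, and apply the regular case first to the pieces and then to a sequence of names for them.

### The inner model

A *variant* of $G$ is obtained by replacing, in **finitely many** columns, an initial segment of successor length by a word of the same length **with the same set of 1s**.

Such a replacement defines in $V$ an isomorphism between two cones of $\mathbb P$. So every variant $H$ is generic, and $V[H]=V[G]$. Being a variant is an equivalence relation. Each variant is coded by a finite list of replacements, so we may quantify over variants and count them. Put
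$$\mathcal O=\{H{\restriction}s: H\text{ is a variant of }G,\ s\in V,\ s\subseteq I\},\qquad \mathfrak A=(V[G],\in,V,\mathcal O).$$
The structure $\mathfrak A$ is the same whether it is computed from $G$ or from a variant.

Let $s\in V$ be a set of columns. A set $x\in V[G]$ has *support $s$* if it is definable in $\mathfrak A$ from $G{\restriction}s$ and parameters in $V$. For example, every member of $V[G{\restriction}s]$ has support $s$. Call $s$ *small* if $|s\cap I_\kappa|<F(\kappa)$ for every $\kappa\in D$. Our model is
$$M=\{x:\text{every member of }\operatorname{trcl}(\{x\})\text{ has a small support}\}.$$

By reflection, there is a partial function $\operatorname{val}$, definable in $\mathfrak A$, such that the sets with support $s$ are exactly the sets $\operatorname{val}(c,G{\restriction}s)$ with $c\in V$. The code $c$ lists a formula, its parameters from $V$, and a rank at which to evaluate it. Since variants determine the same $\mathfrak A$, we have:

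$(\ast)$ *The term $\operatorname{val}(c,\dot G{\restriction}s)$ has the same value under any two generics that are variants of each other and agree on $s$.*

**Lemma 1.** *$M$ is a transitive model of $\mathsf{ZF}+\mathsf{DC}_{<\mu}$, and $V\subseteq M\subseteq V[G]$. In particular, $M$ has the same cofinalities as $V$.*

*Proof.* For any variant $H$, the restriction $H{\restriction}s$ has support $s$. So the sets with a small support are exactly the sets $\operatorname{val}(c,h)$, where $c\in V$ and $h\in\mathcal O$ has small domain. Hence $M$ is definable in $\mathfrak A$ from parameters in $V$.

The usual argument for HOD now applies. The class $M$ is transitive and contains $V$. It is closed under the Gödel operations, because the union of two small sets is small. Each $M\cap V[G]_\alpha$ has support $\varnothing$ and so belongs to $M$; thus $M$ is almost universal. A transitive, almost universal class closed under the Gödel operations satisfies ZF [7, Theorem 13.9].

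Let $\nu<\mu$ be an infinite cardinal, and let $\langle x_\xi:\xi<\nu\rangle\in V[G]$ be a sequence of members of $M$. Choose $c_\xi$ and small $s_\xi$ with $x_\xi=\operatorname{val}(c_\xi,G{\restriction}s_\xi)$. Since $I_{\le\nu}=\varnothing$, the sequence of pairs $(c_\xi,s_\xi)$ is in $V$ by (E2). So $\bigcup_\xi s_\xi$ is a support of $\langle x_\xi:\xi<\nu\rangle$. It is small because each $F(\kappa)$ is regular and greater than $\nu$.

Thus $M$ is closed under $\nu$-sequences in $V[G]$, and it inherits $\mathsf{DC}_\nu$ from $V[G]$. ∎

## 3. Where Fodor's lemma fails

**Lemma 2** (Erasing). *If a club $C\subseteq\kappa$ has support $s$ and $t\in I_\kappa\setminus s$, then $C\cap A_t\neq\varnothing$.*

*Proof.* Let $\dot C$ be a term $\operatorname{val}(c,\dot G{\restriction}s)$ for $C$. Suppose that $p_0$ forces $\dot C$ to be a club in $\kappa$ disjoint from $\dot A_t$. We may assume that $p_0(t)$ has successor length. In $V$, choose $p_0\ge p_1\ge\cdots$ such that $p_n(t)$ has successor length $\gamma_n$ and
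$$p_{n+1}\Vdash\dot C\cap[\gamma_n,\gamma_{n+1})\ne\varnothing .$$
Put $\delta=\sup_n\gamma_n<\kappa$.

Obtain $p_n'$ from $p_n$ by changing to 0 every 2 in column $t$ at a position $\ge\gamma_0$. These are conditions, and $p_0=p_0'\ge p_1'\ge\cdots$. Every generic containing $p'_{n+1}$ has a variant that contains $p_{n+1}$ and differs from it only in column $t$. By $(\ast)$, the condition $p'_{n+1}$ also forces $\dot C$ to meet $[\gamma_n,\gamma_{n+1})$. So the columnwise union $q$ of the $p_n'$ forces $\delta\in\dot C$.

The word $q(t)$ has length $\delta$, and its 2s are bounded below $\delta$. We may therefore append a 1 to it. The resulting extension of $p_0$ forces $\delta\in\dot C\cap\dot A_t$, a contradiction. ∎

**Proof of (1).** Fix $\kappa\in D$. Let
$$S=\{\delta<\kappa:\delta\in A_{(\kappa,i)}\text{ for some }i<\min(\delta,F(\kappa))\},$$
and let $f(\delta)$ be the least such $i$. Then $f\colon S\to F(\kappa)$ is regressive. The sequence $\langle A_t:t\in I_\kappa\rangle$ can be read off any member of $\mathcal O$ with domain $I_\kappa$. So $f$ has support $\varnothing$ and belongs to $M$.

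Each fibre $f^{-1}\{i\}$ is disjoint from the club $C_{(\kappa,i)}$. This club has support $\{(\kappa,i)\}$, so it belongs to $M$.

It remains to show that $S$ is stationary in $M$. Let $C\in M$ be a club in $\kappa$ with small support $s$, and choose $i<F(\kappa)$ with $(\kappa,i)\notin s$. By Lemma 2, the club $C\setminus(i+1)$ meets $A_{(\kappa,i)}$. Hence $C$ meets $S$. ∎

## 4. Where it holds

**Lemma 3** (Intersecting). *Let $\lambda$ be regular and uncountable. Every club $C\subseteq\lambda$ with support $s$ contains a club with support $s\cap I_\lambda$.*

*Proof.* Write $C=\operatorname{val}(c,G{\restriction}s)$. By (E2), we also have $C=\tau^G$ for a $\mathbb P_{\le\lambda}$-name $\tau$. Fix $q\in G$ forcing that $\tau$ is a club in $\lambda$ and equals $\operatorname{val}(c,\dot G{\restriction}s)$. Call a variant $H$ *admissible* if $q\in H$ and $H$ agrees with $G$ on $s\cap I_\lambda$. Put
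$$E=\bigcap\{\tau^H:H\text{ is admissible}\}.$$
This is a closed subset of $C$. It has support $s\cap I_\lambda$, since we can use $\mathcal O$ to quantify over the restrictions of variants to $I_{\le\lambda}\cup\operatorname{dom}q$. We show, working in $V[G]$, that $E$ is unbounded.

Resetting columns of an admissible $H$ to their values in $G$ keeps it admissible. Resetting those of level above $\lambda$ does not change $\tau^H$, because $\tau$ is a $\mathbb P_{\le\lambda}$-name. Resetting those of level $\lambda$ does not change $H{\restriction}s$, so by $(\ast)$ it does not change $\tau^H$ either. Hence we need only consider admissible variants whose changes all have level below $\lambda$.

For $\xi<\lambda$, let $\mathcal H_\xi$ consist of the admissible variants whose changes all have level at most $\xi$. By GCH in $V$, we have $|\mathcal H_\xi|\le|\xi|+\aleph_0<\lambda$. For each $K\in\mathcal H_\xi$, choose $\eta_{\xi,K}\in(\xi,\lambda)$ and $p_{\xi,K}\in K$ with
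$$p_{\xi,K}\Vdash\eta_{\xi,K}\in\tau .$$
A condition uses fewer than $\lambda$ levels below $\lambda$. So there is $b(\xi)<\lambda$ which, for every $K\in\mathcal H_\xi$, exceeds $\eta_{\xi,K}$ and all the levels below $\lambda$ used by $p_{\xi,K}$.

The nonzero limit ordinals $\delta<\lambda$ closed under $b$ are unbounded in $\lambda$. We claim that each such $\delta$ lies in $E$. Let $H$ be admissible, with all its changes below level $\lambda$. Obtain $K$ by resetting its columns of level at least $\delta$. Since only finitely many columns are changed, $K\in\mathcal H_\xi$ for all sufficiently large $\xi<\delta$.

For these $\xi$, the condition $p_{\xi,K}$ uses no level in $[\delta,\lambda)$, and $H$ agrees with $K$ at all other levels. So $p_{\xi,K}\in H$, and therefore $\eta_{\xi,K}\in\tau^H\cap(\xi,\delta)$. Since $\tau^H$ is closed, $\delta\in\tau^H$. ∎

**Proof of (2).** Finite intersections of clubs are clubs, so let $\nu<F(\kappa)$ be an infinite cardinal. Suppose that $\langle X_\xi:\xi<\nu\rangle\in M$ is a sequence of members of the club filter of $M$ on $\kappa$. In $V[G]$, choose codes $c_\xi$ and small sets $s_\xi$ such that $\operatorname{val}(c_\xi,G{\restriction}s_\xi)$ is a club contained in $X_\xi$. The intersection $C$ of these clubs is a club.

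Since $F(\kappa)$ is regular in $V[G]$, there is $j<F(\kappa)$ with $s_\xi\cap I_\kappa\subseteq\{\kappa\}\times j$ for all $\xi$. Take $\theta\ge\kappa$ with every $s_\xi\subseteq I_{\le\theta}$. By (E2), the sequence of pairs $(c_\xi,s_\xi)$ has support $I_{\le\nu}$. As $\nu<\kappa$, it follows that $C$ has support
$$(I_{\le\theta}\setminus I_\kappa)\cup(\{\kappa\}\times j).$$
By Lemma 3, $C$ contains a club with the small support $\{\kappa\}\times j$. This club belongs to $M$ and is contained in $\bigcap_\xi X_\xi$. ∎

**Proof of (3).** Let $\lambda\notin D$, so that $I_\lambda=\varnothing$. By (E2), every club of $\lambda$ in $V[G]$ has support $I_{\le\lambda}$. By Lemma 3, it contains a club in $M$. So every stationary subset of $\lambda$ in $M$ is stationary in $V[G]$. A regressive function in $M$ on such a set has a stationary fibre in $V[G]$, by Fodor's lemma there. That fibre belongs to $M$ and is stationary in $M$. ∎

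Clause (4) is part of Lemma 1, so the theorem is proved.

**Remark.** In [8, §6], the nonexistence of normal uniform filters is inferred from the non-normality of the club filter. We do not claim this, and it does not follow from the theorem. The club filter of $V[G]$ on $\kappa$, intersected with $M$, has support $\varnothing$ and is a normal uniform filter in $M$.

## Appendix. Empty intersection at a single cardinal

The single-cardinal model of [8, Theorem 4.5] has one feature that is given up in the global construction of [8, §5]: the $\mu$ sets in the club filter have empty intersection. For $\mu=\kappa$ this is arranged by intersecting them with tails. For completeness, we recover it for $\mu<\kappa$. Nothing above depends on this appendix.

**Proposition.** *Assume GCH, and let $\mu<\kappa$ be infinite regular cardinals. There is a model $N\supseteq V$ of $\mathsf{ZF}+\mathsf{DC}_{<\mu}$, with the same cofinalities as $V$, in which $\kappa$ is a union of $\mu$ nonstationary sets and Fodor's lemma holds at every other uncountable regular cardinal.*

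*Proof.* A condition of *length* $\gamma<\kappa$ and *width* $j<\mu$ is a pair $(e,\langle d_i:i<j\rangle)$. Here $e\colon\gamma\to\mu$, and each $d_i$ is a closed subset of $\gamma$ disjoint from $e^{-1}\{i\}$. Conditions are extended by end-extension and by increasing the width. We can widen a condition using empty sets. We can lengthen it by giving $e$ the value $j$ at the new points and adding these points to each $d_i$.

The forcing has size $\kappa$. The union of a descending sequence is a condition if the sequence has fewer than $\mu$ terms, or if it has fewer than $\kappa$ terms and constant width. A generic $G$ gives $f\colon\kappa\to\mu$ and closed unbounded sets $C_i$ disjoint from $f^{-1}\{i\}$.

Form variants by replacing a condition of successor length in $G$ by another with the same width and the same $e$. Define $\mathfrak A$ and $N$ as in §2, using the restrictions $G{\restriction}j=(f,\langle C_i:i<j\rangle)$ for $j<\mu$ as parameters. The proof of Lemma 1 gives $N\models\mathsf{ZF}+\mathsf{DC}_{<\mu}$. Also, $N$ contains $f$ and each $C_i$.

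Suppose that $p$ has successor length and width $k\ge j$, and forces a statement $\psi$ of $\mathfrak A$ about $\dot G{\restriction}j$ and members of $V$. Then its restriction $p{\restriction}j$ to width $j$ forces $\psi$. Otherwise some $q\le p{\restriction}j$, of successor length and width at least $k$, forces $\neg\psi$. Replace the sets $d_i$ of $q$, for $j\le i<k$, by those of $p$. The result extends $p$ and, as in $(\ast)$, still forces $\neg\psi$. This is impossible.

Now let $h\in N$ be a sequence of ordinals of length less than $\kappa$. Below any sufficiently wide condition forcing its definition to give such a sequence, we can decide the values one at a time without increasing the width, taking unions at limits. So $h\in V$. Hence regular cardinals up to $\kappa$ stay regular in $N$, and Fodor's lemma persists below $\kappa$.

Finally, let $\lambda>\kappa$ be regular. Since the forcing has size $\kappa$, the cardinal $\lambda$ stays regular in $V[G]$, and every club of $\lambda$ there contains one from $V$. Fodor's lemma at $\lambda$ passes to $N$ as in the proof of (3). ∎

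## References

1. E. Bilinsky and M. Gitik, *A model with a measurable which does not carry a normal measure*, Arch. Math. Logic 51 (2012).
2. H. Duncan, *A note on the modal logic of symmetric extensions*, arXiv:2605.05462.
3. W. B. Easton, *Powers of regular cardinals*, Ann. Math. Logic 1 (1970).
4. S. Feferman, *Some applications of the notions of forcing and generic sets*, Fund. Math. 56 (1964/65).
5. M. Gitik and P. Koepke, *Violating the singular cardinals hypothesis without large cardinals*, arXiv:1107.1667.
6. V. Gitman, J. D. Hamkins and A. Karagila, *Kelley–Morse set theory does not prove the class Fodor principle*, arXiv:1904.04190.
7. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
8. A. Karagila, *Fodor's lemma can fail everywhere*, Acta Math. Hungar. 154 (2018); arXiv:1610.03985. Citations refer to the October 2016 arXiv text.
9. A. Karagila, *Embedding orders into the cardinals with $\mathsf{DC}_\kappa$*, Fund. Math. 226 (2014).
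10. A. Karagila, *Iterating symmetric extensions*, J. Symb. Log. 84 (2019).
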